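\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ej}[teo]{Examples}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ob}{ob}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
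\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}

\title{On the Lie algebra of the group of polynomial automorphisms\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polynomial automorphisms of Jacobian one over a reduced ring satisfy infinitely many equations which, in positive characteristic, do not follow from the Jacobian condition. From this we determine the Lie algebra of the ind-group $\Aut(\A^n)$ in all dimensions and characteristics, and we decide which special automorphisms over $k[t]/(t^m)$ lift to $k[t]$, for $k$ an infinite field.

\bigskip
\noindent Keywords: polynomial automorphism, ind-group, divergence, Cartier operator, prime divisor.

\noindent {\sc MSC: 14R10, 14G17, 13N15, 14E07.}
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field and $n\geq 2$ an integer. The group $\Aut(\A^n)$ of automorphisms of $k[x_1,\dots,x_n]$ is an increasing union of affine varieties, an {\em ind-group} in the sense of Shafarevich \cite{Sh}, and its tangent space at the identity is a Lie algebra of derivations. In characteristic zero it consists of all derivations of constant divergence, and the Lie algebra of the subgroup $\SAut(\A^n)$ of automorphisms of Jacobian one consists of all derivations of divergence zero (see \cite{Sh}, \cite[Proposition 15.7.2]{FK}, and the related computation in \cite{An}). Van den Essen, Maubach and V\'en\'ereau \cite{EMV} proved a version of this to all orders: if $R$ is a $\Q$-algebra, every automorphism of Jacobian one over $R[t]/(t^m)$ lifts to one over $R[t]$.

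The corresponding problem in characteristic $p>0$ is to find the Lie algebra of $\Aut(\A^n)$ and, more generally, the automorphisms modulo $t^m$ which lift. We know of no solution in the literature. The closest results concern tameness. Berson, van den Essen and Wright \cite{BEW} showed that an automorphism of Jacobian one which is the identity modulo a nilpotent ideal is a product of elementary automorphisms over a $\Q$-algebra, and becomes one after adding variables over any ring. Berson \cite{Be} described the tame group in two variables over local Artinian rings with principal square-zero maximal ideal, and found non-tame elements in every positive characteristic. Such results do not bound the Lie algebra from above, because families of automorphisms need not be tame, even for $n=2$.
\medskip

In this paper we solve this problem. Put $\one=(1,\dots,1)$ and write a derivation as
$$
\delta=\sum_{\alpha\in\N^n}x^{\alpha-\one}\sum_{i=1}^n c_{\alpha,i}\,x_i\partial_i .
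$$
It has divergence zero when $\sum_i\alpha_ic_{\alpha,i}=0$ for every $\alpha$ with positive entries. We prove that $\delta$ is tangent to $\SAut(\A^n)$ if and only if these equations still hold when $\alpha$ is replaced by the primitive vector on its ray:
\begin{equation}\label{eq:intro}
\sum_{i=1}^n\frac{\alpha_i}{\gcd(\alpha_1,\dots,\alpha_n)}\,c_{\alpha,i}=0 .
\end{equation}
Equivalently, the Lie algebra is spanned by the reductions of the divergence-free derivations of $\Z[x_1,\dots,x_n]$ (Corollary \ref{cor:lie}). It has infinite codimension among the divergence-free derivations over $k$, and so the ind-scheme of automorphisms of Jacobian one is not reduced. There are similar equations to all orders, and they describe exactly the automorphisms modulo $t^m$ which lift (Theorem \ref{teo:image}).
\medskip

Let us indicate where the first of these equations comes from when $n=2$. If $\varphi$ is an automorphism of Jacobian one, the form $\eta=\varphi(x_1\,dx_2)-x_1\,dx_2$ is closed, and we may apply the Cartier operator $C$ to it. We claim that $C\eta$ is closed again. This fails for the endomorphism $(x_1+x_1^px_2^{p-1},x_2)$, which has Jacobian one, so invertibility has to be used. The form $dx_1\wedge dx_2$ has a pole of logarithmic order $2$ along the line at infinity. We show that $\eta$ can be changed, without changing $dC\eta$, into a rational form whose pole there is no worse. Since $C$ divides pole orders by $p$, the polynomial $2$-form $dC\eta$ then has a smaller pole than $dx_1\wedge dx_2$, and it must vanish. To change $\eta$ in this way we need a good primitive of $dx_1\wedge dx_2$ along the transform of the line at infinity by $\varphi$. As we have no control on this transform, we construct such a primitive along {\em every} prime divisor of the function field.

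The argument works in any dimension, for all iterates of $C$, and for birational maps. The use of the Cartier operator on divergence-free derivations is classical (see \cite{Ma} for a recent account), and classes of primitives of a symplectic form appear in \cite{BK}. Obstructions to lifting some non-invertible plane maps with Jacobian one are computed in \cite[\S 12]{Pl}. What we add is that the obstructions vanish for all invertible maps.
\medskip

The paper is arranged as follows.

In Section 1 we introduce the non-linear form of the equations \eqref{eq:intro}, and we collect the facts that we need on the Cartier operator and on prime divisors.

In Section 2 we construct primitives of the volume form with controlled poles.

Section 3 is devoted to the vanishing of the obstructions (Theorems \ref{teo:bir} and \ref{teo:reduced}), to its converse (Theorem \ref{teo:image}), and to the computation of the Lie algebra.

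In Section 4 we apply the vanishing theorem to lift automorphisms of Jacobian one from $\F_p$ to $\Z/p^m\Z$. More generally, we prove a surjectivity conjecture of Maubach and Rauf \cite[\S 5]{MR} in the case of nil kernels.

\section{Preliminaries and Notations}

All rings are commutative, $n\geq2$ is fixed, and $\N_+=\N\setminus\{0\}$. For a ring $R$ we write $R[x]=R[x_1,\dots,x_n]$, $\Omega^i_R=\Omega^i_{R[x]/R}$ and $\Der_R=\Der_R(R[x])$. We put
$$
\omega=dx_1\wedge\dots\wedge dx_n,\qquad \lambda=x_1\,dx_2\wedge\dots\wedge dx_n,
$$
so that $d\lambda=\omega$. Contraction $\delta\mapsto\iota_\delta\omega$ is an isomorphism $\Der_R\to\Omega^{n-1}_R$, and $d\iota_\delta\omega=\dv(\delta)\,\omega$.

An $R$-algebra endomorphism $\varphi$ of $R[x]$ acts on forms, and its Jacobian is given by $\varphi\omega=J(\varphi)\,\omega$. We denote by $\GA_n(R)$ the group of $R$-automorphisms of $R[x]$ and by $\SA_n(R)$ the subgroup where $J=1$. An automorphism is {\em elementary} if it sends one variable $x_i$ to $x_i+f$, where $f$ does not involve $x_i$, and fixes the others. For such an $f$ we also call the derivation $f\partial_i$ {\em elementary}. The elementary automorphisms generate a subgroup $\EA_n(R)\subset\SA_n(R)$. For any ideal $I$ the map $\EA_n(R)\to\EA_n(R/I)$ is onto. If $I$ is nilpotent, an endomorphism which is invertible modulo $I$ is invertible.
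\medskip

Each $\delta\in\Der_R$ has a unique expression
\begin{equation}\label{eq:expansion}
\delta=\sum_{\alpha\in\N^n}x^{\alpha-\one}\sum_{i=1}^n c_{\alpha,i}\,x_i\partial_i,\qquad c_{\alpha,i}\in R,
\end{equation}
where $c_{\alpha,i}=0$ unless $\alpha_j\geq1$ for all $j\neq i$. We call the summand indexed by $\alpha$ the component of {\em degree} $\alpha$. The components with $\alpha\notin\N_+^n$ are elementary. For $\alpha\in\N_+^n$, let $\gcd(\alpha)$ be the greatest common divisor of the integers $\alpha_i$, and put
$$
\dv_\alpha(\delta)=\sum_{i=1}^n\frac{\alpha_i}{\gcd(\alpha)}\,c_{\alpha,i}\in R .
$$
Then
\begin{equation}\label{eq:div}
\dv(\delta)=\sum_{\alpha\in\N^n_+}\gcd(\alpha)\dv_\alpha(\delta)\,x^{\alpha-\one}.
\end{equation}

\begin{Def}
We say that $\delta$ is {\em strictly divergence-free} if $\dv_\alpha(\delta)=0$ for all $\alpha\in\N^n_+$. We denote by $\fs_R$ the $R$-module of such derivations, and we put
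$$
S_R=\{\iota_\delta\omega\mid\delta\in\fs_R\},\qquad Q_R=\Omega^{n-1}_R/S_R .
$$
\end{Def}

The vectors $\alpha/\gcd(\alpha)$ are unimodular, so the maps $\dv_\alpha$ identify $Q_R$ with the free $R$-module on $\N_+^n$. Hence $S_R$ is a direct summand of $\Omega^{n-1}_R$, and $\fs_R$, $S_R$ and $Q_R$ are obtained from $\fs_\Z$, $S_\Z$ and $Q_\Z$ by extension of scalars. If $R$ is torsion-free as an abelian group, \eqref{eq:div} shows that $S_R$ is the module of closed $(n-1)$-forms. For general $R$, the module $S_R$ is therefore spanned by the closed forms with integer coefficients. In particular its elements are closed, and it contains the exact forms.

\begin{lem}\label{lem:stable}
Every $R$-algebra endomorphism $\varphi$ of $R[x]$ preserves $S_R$, and so acts on $Q_R$.
\end{lem}

\begin{proof}
Choose a surjection $R'\to R$ with $R'$ torsion-free, and lift $\varphi$ to an endomorphism of $R'[x]$. The lift preserves closed forms, that is, $S_{R'}$, and $S_{R'}$ maps onto $S_R$.
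\end{proof}

\begin{Def}
The {\em obstruction} of an $R$-algebra endomorphism $\varphi$ of $R[x]$ is the class $\ob(\varphi)\in Q_R$ of $\varphi\lambda-\lambda$. Its coordinates are denoted by $\ob_\alpha(\varphi)\in R$, for $\alpha\in\N^n_+$. We put
$$
H_n(R)=\{\varphi\in\GA_n(R)\mid\ob(\varphi)=0\}.
$$
\end{Def}

The obstruction commutes with base change. Since $d(\varphi\lambda-\lambda)=(J(\varphi)-1)\,\omega$, equation \eqref{eq:div} gives
\begin{equation}\label{eq:jac}
J(\varphi)=1+\sum_{\alpha\in\N_+^n}\gcd(\alpha)\ob_\alpha(\varphi)\,x^{\alpha-\one}.
\end{equation}

\begin{prop}\label{prop:H}
Let $R$ be a ring and $I\subset R$ an ideal.
\begin{enumerate}
\item[(a)] $H_n(R)$ is a group, and $\EA_n(R)\subset H_n(R)\subset\SA_n(R)$. If $R$ is torsion-free, then $H_n(R)=\SA_n(R)$.
\item[(b)] If $I^2=0$, the kernel of $H_n(R)\to H_n(R/I)$ is $\{\Id+\delta\mid\delta\in I\fs_R\}$.
\item[(c)] If $I$ is nilpotent, the map $H_n(R)\to H_n(R/I)$ is onto.
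\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\ob(\varphi\psi)=\varphi\ob(\psi)+\ob(\varphi)$, so $H_n(R)$ is a group. The assertions on $\SA_n(R)$ follow from \eqref{eq:jac}. An elementary automorphism lifts to an elementary automorphism over a torsion-free ring, and hence its obstruction vanishes.

(b) The automorphisms which are the identity modulo $I$ are the maps $\Id+\delta$ with $\delta\in I\Der_R$. Such a map acts on forms as the identity plus the Lie derivative along $\delta$. Thus
$$
(\Id+\delta)\lambda-\lambda=\iota_\delta\omega+d\iota_\delta\lambda ,
$$
and $\ob(\Id+\delta)$ is the class of $\iota_\delta\omega$. It vanishes exactly when $\delta$ lies in $\fs_R\cap I\Der_R=I\fs_R$.

(c) By induction we may assume that $I^2=0$. Lift a given element of $H_n(R/I)$ to some $\varphi\in\GA_n(R)$. Then $\ob(\varphi)\in IQ_R$, and there is $\delta\in I\Der_R$ with $\ob(\Id+\delta)=-\ob(\varphi)$. As $\Id+\delta$ acts trivially on $IQ_R$, the lift $(\Id+\delta)\varphi$ has obstruction zero.
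\end{proof}

In the rest of this section and in the next one, $k$ is a perfect field of characteristic $p>0$, $K=k(x_1,\dots,x_n)$ and $\Omega^i_{K/k}$ is the space of rational $i$-forms. We write $\dlog f=df/f$.

Let $z_1,\dots,z_n$ be a $p$-basis of $K$, and for $L\subset\{1,\dots,n\}$ let $\dlog z_L$ be the ordered wedge product of the $\dlog z_l$, $l\in L$. Every rational $i$-form can be written uniquely as
$$
\eta=\sum_{a\in\{0,\dots,p-1\}^n}\ \sum_{|L|=i}f_{a,L}^p\,z^a\dlog z_L,\qquad f_{a,L}\in K .
$$
If $\eta$ is closed, its image by the {\em Cartier operator} is
\begin{equation}\label{eq:cartier}
C\eta=\sum_{|L|=i}f_{0,L}\dlog z_L .
\end{equation}
This form does not depend on the $p$-basis (see \cite[Chap.~0, \S2]{Il}). Thus $C$ commutes with the $k$-automorphisms of $K$. It is additive and satisfies $C(f^p\eta)=fC\eta$. As in \cite[Chap.~0, \S 2.2]{Il}, we put
$$
Z_0=\Omega^{n-1}_{K/k},\qquad Z_{r+1}=\{\eta\in\Omega^{n-1}_{K/k}\mid d\eta=0,\ C\eta\in Z_r\}.
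$$
Each $Z_r$ is a $K^{p^r}$-vector space, stable under the $k$-automorphisms of $K$. The operator $C^r$ is defined on $Z_r$, and $Z_{r+1}$ is the kernel of $dC^r:Z_r\to\Omega^n_{K/k}$.
\medskip

A {\em local model} is a regular local $k$-subalgebra $\OO\subset K$, essentially of finite type, with fraction field $K$. A {\em system of coordinates} $z_1,\dots,z_n$ of $\OO$ consists, in any order, of a regular system of parameters together with units whose residues form a separating transcendence basis of the residue field over $k$. Since $k$ is perfect, such systems exist, and $\OO$ is a localization of an \'etale $k[z]$-algebra. Hence the $dz_i$ form a basis of $\Omega^1_{\OO/k}$ and, for each power $q$ of $p$, the monomials $z^a$ with $0\leq a_i<q$ form a basis of $\OO$ over $\OO^q$.

A {\em prime divisor} is a valuation $v$ of $K$ with value group $\Z$, trivial on $k$, whose residue field has transcendence degree $n-1$ over $k$. Its valuation ring is denoted by $\OO_v$. Suppose that $\OO_v$ dominates a local model $\OO$, with regular parameters $t_1,\dots,t_d$ numbered so that $v(t_1)$ is minimal. The {\em quadratic transform} of $\OO$ along $v$ is the localization of $\OO[t_2/t_1,\dots,t_d/t_1]$ at the center of $v$. It is again a local model. We will use the following theorem of Zariski (\cite[Proposition 3]{Ab}, see also \cite[Lemma 2.45]{KM}).

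\begin{teo}\label{teo:zariski}
Let $v$ be a prime divisor and $\OO$ a local model dominated by $\OO_v$. The sequence of successive quadratic transforms of $\OO$ along $v$ reaches $\OO_v$ after finitely many steps.
\end{teo}

\section{Primitives of the volume form}

The goal of this section is to find, for each prime divisor, a form congruent to $\lambda$ modulo $Z_r$ whose pole is no worse than that of $\omega$. We obtain it by contracting $\omega$ with a logarithmic derivation.

\begin{Def}
A {\em boundary} of a local model $\OO$ is a subset $T$ of a regular system of parameters such that $\omega$ is the product of a Laurent monomial in the elements of $T$ and a generator of $\Omega^n_{\OO/k}$. A $k$-derivation $\xi$ of $K$ is {\em logarithmic} for $(\OO,T)$ if $\xi(\OO)\subset\OO$ and $\xi(t)\in t\OO$ for all $t\in T$.
\end{Def}

Logarithmic derivations do not in general extend to a quadratic transform. They do when the boundary is a whole system of parameters, and the next lemma reduces us to that case.

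\begin{lem}\label{lem:enlarge}
Let $T$ be a boundary of $\OO$, and let $t\notin T$ be such that $T\cup\{t\}$ is part of a regular system of parameters. Let $r\geq0$ and let $\xi$ be logarithmic for $(\OO,T)$. Then there is a derivation $\xi'$, logarithmic for $(\OO,T\cup\{t\})$, such that $\iota_\xi\omega-\iota_{\xi'}\omega\in Z_r$.
\end{lem}

\begin{proof}
Choose coordinates with $z_1=t$ and $T\subset\{z_2,\dots,z_n\}$. Then
$$
\omega=u\mu\;dz_1\wedge\dlog z_2\wedge\dots\wedge\dlog z_n ,
$$
where $u$ is a unit of $\OO$ and $\mu$ is a Laurent monomial in $z_2,\dots,z_n$. Put $q=p^r$, expand $u\,\xi(z_1)$ in the basis $(z^a)$ of $\OO$ over $\OO^q$, and let $g$ be the sum of the terms with $a_1=0$. Thus $u\,\xi(z_1)-g\in z_1\OO$. We define
$$
\xi'=\xi-\frac gu\,\frac{\partial}{\partial z_1}.
$$
The derivation $\partial/\partial z_1$ preserves $\OO$ and kills $T$, and $\xi'(z_1)\in z_1\OO$. So $\xi'$ is logarithmic for $(\OO,T\cup\{t\})$. The difference
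$$
\iota_\xi\omega-\iota_{\xi'}\omega=g\mu\,\dlog z_2\wedge\dots\wedge\dlog z_n
$$
is a $K^q$-linear combination of forms
$$
z_2^{a_2}\cdots z_n^{a_n}\,\dlog z_2\wedge\dots\wedge\dlog z_n,\qquad a_2,\dots,a_n\in\Z .
$$
Any such form is closed, and by \eqref{eq:cartier} its image by $C$ is either zero or of the same shape. Hence it lies in $Z_r$, which is a $K^q$-vector space.
\end{proof}

\begin{lem}\label{lem:blowup}
Let $v$ be a prime divisor such that $\OO_v$ dominates $\OO$. Let $T=\{t_1,\dots,t_d\}$ be a boundary of $\OO$ which is a whole regular system of parameters, with $v(t_1)$ minimal, and let $\OO'$ be the quadratic transform of $\OO$ along $v$. Then
$$
T'=\{t_1\}\cup\{t_j/t_1\mid v(t_j)>v(t_1)\}
$$
is a boundary of $\OO'$, and every derivation which is logarithmic for $(\OO,T)$ is logarithmic for $(\OO',T')$.
\end{lem}

\begin{proof}
Put $y_j=t_j/t_1$ for $2\leq j\leq d$. The quotient of $\OO[y_2,\dots,y_d]$ by $t_1$ is the polynomial ring in the $y_j$ over the residue field of $\OO$. So $T'$ is a regular sequence in $\OO'$ with regular quotient, that is, a part of a regular system of parameters.

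Complete $T$ to coordinates $t_1,\dots,t_d,z_{d+1},\dots,z_n$ of $\OO$. The $n$ forms $dt_1$, $dy_j$, $dz_l$ generate the free module $\Omega^1_{\OO'/k}$, and their wedge product is $t_1^{1-d}$ times a generator of $\Omega^n_{\OO/k}$. Each $t_j$ is a unit of $\OO'$ times a monomial in $T'$. Hence $T'$ is a boundary.

Finally, if $\xi$ is logarithmic for $(\OO,T)$, then
$$
\xi(y_j)=y_j\left(\frac{\xi(t_j)}{t_j}-\frac{\xi(t_1)}{t_1}\right)\in y_j\OO ,
$$
and the last assertion follows.
\end{proof}

\begin{prop}\label{prop:log}
Let $v$ be a prime divisor and $r\geq0$. Then $\OO_v$ is a local model, and there are a uniformizer $t$ of $\OO_v$ and a derivation $\xi$, logarithmic for $(\OO_v,\{t\})$, such that $\iota_\xi\omega\in\lambda+Z_r$.
\end{prop}

\begin{proof}
Put $x_0=1$, choose $i\in\{0,\dots,n\}$ with $v(x_i)$ minimal, and put $y_j=x_j/x_i$ for $j\neq i$. Let $\OO$ be the localization of the polynomial ring $k[y]$ at the center of $v$. We have
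$$
\omega=\pm\, x_1\cdots x_n\bigwedge_{j\neq i}\dlog y_j ,
$$
and $x_1\cdots x_n$ is a Laurent monomial in the $y_j$. So $T=\{y_j\mid v(y_j)>0\}$ is a boundary of $\OO$. The derivation $\xi=x_1\partial_1$ multiplies each $y_j$ by an integer, and is therefore logarithmic for $(\OO,T)$. It satisfies $\iota_\xi\omega=\lambda$.

By repeated use of Lemma \ref{lem:enlarge} we enlarge $T$ to a whole regular system of parameters, keeping $\xi$ logarithmic and $\iota_\xi\omega$ in $\lambda+Z_r$. If $\OO=\OO_v$ we are done. Otherwise we pass to the quadratic transform by Lemma \ref{lem:blowup}, and we start again. The process ends by Theorem \ref{teo:zariski}.
\end{proof}

\begin{Def}
Let $v$ be a prime divisor with uniformizer $t$, and let $\Omega^i(\log v)$ be the $i$th exterior power of the lattice $\Omega^1_{\OO_v/k}+\OO_v\dlog t$. The {\em logarithmic order} of a rational $i$-form $\eta$ is
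$$
\ord_v(\eta)=\sup\{m\in\Z\mid\eta\in t^m\,\Omega^i(\log v)\}.
$$
\end{Def}

These notions do not depend on $t$. Consequently, for each $k$-automorphism $\varphi$ of $K$,
\begin{equation}\label{eq:natural}
\ord_v(\varphi\eta)=\ord_{v\circ\varphi}(\eta).
\end{equation}
Contraction with a derivation which is logarithmic for $(\OO_v,\{t\})$ maps $\Omega^n(\log v)$ into $\Omega^{n-1}(\log v)$. So Proposition \ref{prop:log} has the following consequence.

\begin{cor}\label{cor:primitive}
For every prime divisor $v$ and every $r\geq0$, there is $\lambda_v\in\lambda+Z_r$ with $\ord_v(\lambda_v)\geq\ord_v(\omega)$.
\end{cor}

\begin{lem}\label{lem:order}
For every rational form $\eta$ we have $\ord_v(d\eta)\geq\ord_v(\eta)$. If $\eta$ is closed, then $\ord_v(C\eta)\geq\ord_v(\eta)/p$.
\end{lem}

\begin{proof}
Choose coordinates of $\OO_v$ with $z_1=t$. The $\dlog z_L$ form bases of the lattices $\Omega^i(\log v)$, so $d$ maps each of these lattices into the next. The first assertion follows from
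$$
d(t^m\eta_0)=t^m(m\dlog t\wedge\eta_0+d\eta_0).
$$
The residues of $z_2,\dots,z_n$ form a $p$-basis of the residue field. Hence
$$
v\Big(\sum_{a\in\{0,\dots,p-1\}^n}f_a^p\,z^a\Big)=\min_a\,\big(p\,v(f_a)+a_1\big)\leq p\,v(f_0),
$$
and the second assertion follows from \eqref{eq:cartier}.
\end{proof}

\section{Main results}

We begin with the vanishing theorem for birational maps.

\begin{teo}\label{teo:bir}
Let $k$ be a perfect field of characteristic $p>0$, and let $\varphi$ be a $k$-automorphism of $k(x_1,\dots,x_n)$ with $\varphi\omega=\omega$. Then $\varphi\lambda-\lambda\in Z_r$ for all $r\geq1$.
\end{teo}

\begin{proof}
The form $\eta=\varphi\lambda-\lambda$ is closed, which is the case $r=1$. Suppose that $\eta\in Z_r$ for some $r\geq1$, and write $dC^r\eta=f\omega$. We have to show that $f=0$.

Let $v$ be a prime divisor. Then $w=v\circ\varphi$ is also a prime divisor. By Corollary \ref{cor:primitive}, there are $\lambda_v,\lambda_w\in\lambda+Z_{r+1}$ with $\ord_v(\lambda_v)\geq\ord_v(\omega)$ and $\ord_w(\lambda_w)\geq\ord_w(\omega)$. From \eqref{eq:natural} we get
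$$
\ord_v(\varphi\lambda_w)=\ord_w(\lambda_w)\geq\ord_w(\omega)=\ord_v(\varphi\omega)=\ord_v(\omega).
$$
So the form $\eta_v=\varphi\lambda_w-\lambda_v$ satisfies $\ord_v(\eta_v)\geq\ord_v(\omega)$. It is congruent to $\eta$ modulo $Z_{r+1}$, and hence $dC^r\eta_v=f\omega$. Lemma \ref{lem:order} now gives
\begin{equation}\label{eq:bound}
v(f)+\ord_v(\omega)\geq\frac{\ord_v(\omega)}{p^r}\qquad\text{for every prime divisor }v.
\end{equation}

If $v$ is the order of vanishing along an irreducible hypersurface of $\A^n$, then $\ord_v(\omega)=1$, and \eqref{eq:bound} gives $v(f)>-1$. Hence $f$ is a polynomial.

Now take $v=-\deg$. The functions $1/x_1,x_2/x_1,\dots,x_n/x_1$ are coordinates of $\OO_v$, so $\dlog x_1\wedge\dots\wedge\dlog x_n$ generates $\Omega^n(\log v)$ and $\ord_v(\omega)=-n$. Then \eqref{eq:bound} gives $v(f)\geq n(1-p^{-r})>0$. The only polynomial with this property is $f=0$.
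\end{proof}

\begin{teo}\label{teo:reduced}
If $R$ is a reduced ring, then $\ob(\varphi)=0$ for every $\varphi\in\SA_n(R)$. In other words, $\SA_n(R)=H_n(R)$.
\end{teo}

\begin{proof}
An element of $R$ is zero if it vanishes in the algebraic closure of every residue field. Applying this to the $\ob_\alpha(\varphi)$, we may assume that $R=k$ is an algebraically closed field. By Proposition \ref{prop:H}(a), we may also assume that it has characteristic $p>0$.

Write $\eta=\varphi\lambda-\lambda=\iota_\delta\omega$, with $\delta$ as in \eqref{eq:expansion}. If $\theta_i$ denotes the contraction of $\dlog x_1\wedge\dots\wedge\dlog x_n$ with $x_i\partial_i$, then $\eta=\sum_{\alpha,i}c_{\alpha,i}\,x^\alpha\theta_i$. By Theorem \ref{teo:bir} and \eqref{eq:cartier}, the forms
$$
C^r\eta=\sum_{\gamma,i}\,(c_{p^r\gamma,i})^{1/p^r}\,x^\gamma\theta_i,\qquad r\geq0,
$$
are all defined and closed. Given $\alpha\in\N^n_+$, write $\alpha=p^r\gamma$ with $\gcd(\gamma)$ prime to $p$. Since $d(x^\gamma\theta_i)=\gamma_i\,x^{\gamma-\one}\omega$, we have $\sum_i\gamma_i\,(c_{\alpha,i})^{1/p^r}=0$. Raising this to the power $p^r$ we obtain $\gcd(\gamma)\dv_\alpha(\delta)=0$, and so $\ob_\alpha(\varphi)=\dv_\alpha(\delta)=0$.
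\end{proof}

We now prove that there are no further obstructions. Let us say that a ring $R$ {\em has enough units} if it contains a sequence $s_0,s_1,\dots$ with $s_i-s_j\in R^\times$ for all $i\neq j$. This holds for infinite fields and for local rings with infinite residue field, and it passes from $R$ to any $R$-algebra.

Over $\Q$, the next lemma is proved by a Vandermonde argument with powers of linear forms (see \cite{EMV,BEW}). We use the same argument with powers of $x+sy^c$, where $c$ is chosen according to the prime to be avoided.

\begin{lem}\label{lem:span}
If $R$ has enough units, the $R$-module $\fs_R$ is generated by derivations $\varepsilon\circ\delta\circ\varepsilon^{-1}$, where the automorphism $\varepsilon$ and the derivation $\delta$ are elementary.
\end{lem}

\begin{proof}
Let $M$ be the $R$-module generated by these conjugates. They lift to divergence-free derivations over a torsion-free ring, so $M\subset\fs_R$. It remains to see that $M$ contains the image of each homogeneous element of $\fs_\Z$, of degree $\alpha$ say. This is clear if $\alpha\notin\N^n_+$.

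Let $\alpha\in\N^n_+$ and $\beta=\alpha/\gcd(\alpha)$, and choose $u\in\Z^n$ with $\beta\cdot u=1$. Denoting by $(\mathbf e_i)$ the canonical basis of $\Z^n$, any $c\in\Z^n$ with $\beta\cdot c=0$ is equal to $\sum_{i,j}c_iu_j(\beta_j\mathbf e_i-\beta_i\mathbf e_j)$. So it is enough to treat the derivations
$$
D=\mu\,x_i^{a-1}x_j^{b-1}\Big(\frac bg\,x_i\partial_i-\frac ag\,x_j\partial_j\Big),
$$
where $i\neq j$, $a,b\geq1$, $g=\gcd(a,b)$, and $\mu$ is a monomial in the remaining variables.

Let $e$ be a positive divisor of $g$, and put $h=b/e$. For $s\in R$, let $\varepsilon_s$ be the elementary automorphism $x_i\mapsto x_i+sx_j^h$. Then $M$ contains
$$
\varepsilon_s\circ(-\mu\,x_i^{a+e-1}\partial_j)\circ\varepsilon_s^{-1}
=\mu\,(x_i+sx_j^h)^{a+e-1}\,(sh\,x_j^{h-1}\partial_i-\partial_j).
$$
The right-hand side is a polynomial in $s$. Since $R$ has enough units, inverting a Vandermonde matrix shows that its coefficients belong to $M$. The coefficient of $s^e$ is $N_eD$, where
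$$
N_e=\frac ge\binom{a+e-1}{e-1}\in\Z .
$$
Given a prime $\ell$, take for $e$ the largest power of $\ell$ dividing $g$. Then $g/e$ is prime to $\ell$. As $e$ divides $a$, the binomial coefficient is congruent to $1$ modulo $\ell$ by Lucas' theorem. Hence the integers $N_e$ have no common prime factor, and $D\in M$.
\end{proof}

\begin{prop}\label{prop:elementary}
Let $R$ be a ring with enough units and $I\subset R$ a nilpotent ideal. Let $\varphi\in\GA_n(R)$ be an automorphism whose reduction modulo $I$ lies in $\EA_n(R/I)$. Then $\varphi\in\EA_n(R)$ if and only if $\ob(\varphi)=0$.
\end{prop}

\begin{proof}
The condition is necessary by Proposition \ref{prop:H}(a). For the converse, induction on the powers of $I$ reduces us to the case $I^2=0$. After multiplying $\varphi$ by an element of $\EA_n(R)$, we may assume that it is the identity modulo $I$. By Proposition \ref{prop:H}(b) and Lemma \ref{lem:span},
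$$
\varphi=\Id+\sum_l a_l\,\varepsilon_l\delta_l\varepsilon_l^{-1}=\prod_l\varepsilon_l\,(\Id+a_l\delta_l)\,\varepsilon_l^{-1},
$$
with $a_l\in I$ and with $\varepsilon_l$ and $\delta_l$ elementary. Each $\Id+a_l\delta_l$ is an elementary automorphism.
\end{proof}

\begin{teo}\label{teo:image}
Let $R$ be a reduced ring with enough units, for instance an infinite field. Let $P=R[t_1,\dots,t_q]$, and let $\mathfrak a\subset P$ be an ideal with radical $(t_1,\dots,t_q)$. Then the image of
$$
\SA_n(P)\longrightarrow\SA_n(P/\mathfrak a)
$$
is $H_n(P/\mathfrak a)$. Moreover, an element of $H_n(P/\mathfrak a)$ which is the identity modulo $(t_1,\dots,t_q)$ lifts to $\EA_n(P)$.
\end{teo}

\begin{proof}
The ring $P$ is reduced, so the image is contained in $H_n(P/\mathfrak a)$ by Theorem \ref{teo:reduced}. Conversely, let $\varphi\in H_n(P/\mathfrak a)$, and let $\varphi_0\in H_n(R)$ be its reduction modulo $(t_1,\dots,t_q)$. We regard $\varphi_0$ as an automorphism over $P$ and over $P/\mathfrak a$. By Proposition \ref{prop:elementary}, $\varphi\varphi_0^{-1}$ belongs to $\EA_n(P/\mathfrak a)$, and so it lifts to some $\varepsilon\in\EA_n(P)$. Then $\varepsilon\varphi_0$ lifts $\varphi$.
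\end{proof}

\begin{cor}\label{cor:EMV}
Let $m\geq2$, and consider the map $\SA_n(R[t])\to\SA_n(R[t]/(t^m))$.
\begin{enumerate}
\item[(a)] If $R$ is reduced and has enough units, it is onto if and only if $R$ is torsion-free.
\item[(b)] If $R$ is any non-zero $\F_p$-algebra, it is not onto.
\end{enumerate}
\end{cor}

\begin{proof}
If $R$ is torsion-free, so is $R[t]/(t^m)$, and the surjectivity in (a) follows from Theorem \ref{teo:image} and Proposition \ref{prop:H}(a). In the remaining cases there are a prime $p$ and a non-nilpotent $a\in R$ with $pa=0$. Let $\varphi$ be the automorphism over $R[t]/(t^m)$ which fixes $x_2,\dots,x_n$ and sends $x_1$ to
$$
x_1+a\,t^{m-1}\,x_1^p(x_2\cdots x_n)^{p-1}.
$$
It has Jacobian one, and the proof of Proposition \ref{prop:H}(b) gives $\ob_{p\one}(\varphi)=at^{m-1}$. This element is still non-zero over $R_{\rm red}$. By Theorem \ref{teo:reduced} applied to $R_{\rm red}[t]$, the automorphism $\varphi$ does not lift.
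\end{proof}

Let now $k$ be algebraically closed. The pairs $(\varphi,\varphi^{-1})$ of mutually inverse automorphisms of degree at most $d$ form a closed subset $G_d$ of an affine space, to which we give the reduced structure. The ind-group $\Aut(\A^n)$ is the union of the $G_d$, and $\SAut(\A^n)$ is the union of the reduced subvarieties $G_d'\subset G_d$ where $J=1$. Their Lie algebras are the unions of the Zariski tangent spaces at the identity. A tangent vector is a point $\Id+t\delta$ with values in $k[t]/(t^2)$, and we identify it with the derivation $\delta$.

\begin{cor}\label{cor:lie}
Let $k$ be an algebraically closed field of any characteristic, and let $n\geq2$. Then
$$
\Lie\SAut(\A^n)=\fs_k,\qquad\Lie\Aut(\A^n)=k\,x_1\partial_1\oplus\fs_k .
$$
Every element of $\fs_k$ is the derivative at $t=0$ of a family in $\EA_n(k[t])$ through the identity. More generally, for each finite local $k$-algebra $B$, the group of $B$-points of $\SAut(\A^n)$ is $H_n(B)$.
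\end{cor}

\begin{proof}
A $B$-point of $G'_d$ is obtained by base change from the universal automorphism over the reduced ring $k[G_d']$. So it lies in $H_n(B)$ by Theorem \ref{teo:reduced}. Conversely, write $B=P/\mathfrak a$ as in Theorem \ref{teo:image}, with $R=k$. An element of $H_n(B)$ lifts to $\SA_n(P)$, and since $P$ is reduced, the lift is a $P$-point of some $G'_d$. This proves the last assertion. For $B=k[t]/(t^2)$, Proposition \ref{prop:H}(b) and Theorem \ref{teo:image} give $\Lie\SAut(\A^n)=\fs_k$ and the assertion on families.

Let $\sigma_u$ be the automorphism which multiplies $x_1$ by a unit $u$ and fixes the other variables. If $\varphi$ is an automorphism over a reduced ring $R$, then $J(\varphi)\in R[x]^\times=R^\times$ and $\varphi\sigma_{J(\varphi)}^{-1}\in\SA_n(R)$. Applying this to the universal automorphism over $k[G_d]$, we see that any $\delta\in\Lie\Aut(\A^n)$ has constant divergence $c$, and that $\delta-c\,x_1\partial_1\in\fs_k$. Finally, $x_1\partial_1$ is tangent to the curve $u\mapsto\sigma_u$, and it has divergence $1$.
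\end{proof}

\begin{ej}
Let $k$ be algebraically closed of characteristic $p>0$.

(1) The derivation $x_1^p(x_2\cdots x_n)^{p-1}\partial_1$ has divergence zero and is not tangent to $\Aut(\A^n)$. By \eqref{eq:div}, the quotient of the space of divergence-free derivations by $\fs_k$ has dimension one in each degree $\alpha\in p\,\N^n_+$, and is zero in the other degrees. Thus the functor $\SA_n$ on $k$-algebras is not an increasing union of reduced schemes. On the other hand, by Proposition \ref{prop:H}(c), the points of the ind-variety $\SAut(\A^n)$ lift along every surjection of finite local $k$-algebras.

(2) The derivation $(x_1\cdots x_n)^{p-1}(x_1\partial_1-x_2\partial_2)$, of degree $p\one$, is tangent to $\SAut(\A^n)$. However, it is not in the Lie algebra generated by the elementary derivations, in contrast with what happens in characteristic zero. Indeed, if $\delta$ and $\delta'$ have divergence zero, then $\iota_{[\delta,\delta']}\omega=d\iota_\delta\iota_{\delta'}\omega$ is exact. Since $d$ vanishes in degree $p\one$, neither these brackets nor the elementary derivations have a component of that degree.
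\end{ej}

\begin{nota}
Theorem \ref{teo:reduced} needs no hypothesis on units. For a finite field $k$, our results say that an element of $\SA_n(k[t]/(t^m))$ has obstruction zero if and only if it lifts to $\SA_n(k'[t])$ for some finite extension $k'$ of $k$. We do not know whether one can always take $k'=k$.
\end{nota}

\section{Lifting automorphisms of Jacobian one}

Maubach and Rauf \cite[\S5]{MR} conjecture that $\SA_n(R)\to\SA_n(k)$ is onto for every surjection of a ring $R$ onto a field $k$. For tame automorphisms such lifts are easy to find. For an arbitrary automorphism the question is not formal even when $R=\Z/p^2\Z$: every lift is invertible, but its Jacobian can only be corrected by $p$ times a divergence. The results of Section 3 settle the conjecture whenever the kernel is a nil ideal.

\begin{teo}\label{teo:lift}
Let $R$ be a ring, $I\subset R$ a radical ideal, and $\varphi\in\SA_n(R/I)$.
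\begin{enumerate}
\item[(a)] There is a compatible sequence of lifts $\varphi_m\in\SA_n(R/I^m)$, $m\geq1$, of $\varphi$.
\item[(b)] If $I$ is the nilradical of $R$, then $\varphi$ lifts to $\SA_n(R)$.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem \ref{teo:reduced} we have $\varphi\in H_n(R/I)$, and (a) follows from Proposition \ref{prop:H}(c).

For (b), choose endomorphisms $\varphi'$ and $\psi'$ of $R[x]$ which lift $\varphi$ and $\varphi^{-1}$. Let $I_0$ be the ideal generated by the $\ob_\alpha(\varphi')$ and by the coefficients of the polynomials $\varphi'\psi'(x_i)-x_i$ and $\psi'\varphi'(x_i)-x_i$. It is finitely generated and contained in $I$, so it is nilpotent. The reduction of $\varphi'$ belongs to $H_n(R/I_0)$, and it lifts to $H_n(R)$ by Proposition \ref{prop:H}(c).
\end{proof}

Passing to the limit in (a), we obtain the following.

\begin{cor}
Let $k$ be a perfect field of characteristic $p>0$ and $W$ its ring of Witt vectors. Every element of $\SA_n(k)$ lifts to a $W$-automorphism of Jacobian one of the $p$-adic completion of $W[x]$.
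\end{cor}

The degrees of the $\varphi_m$ may grow with $m$, so we do not obtain polynomial lifts to characteristic zero. We end with an elementary form of Theorem \ref{teo:reduced} over the prime field.

\begin{cor}
Let $f_1,\dots,f_n\in\Z[x]$ be polynomials which define an automorphism of Jacobian one modulo $p$. Then, for every $\alpha\in\N^n_+$, the coefficient of $x^{\alpha-\one}$ in $\det(\partial f_i/\partial x_j)-1$ is divisible by $p\gcd(\alpha)$. In particular, the coefficient of $(x_1\cdots x_n)^{p^r-1}$ is divisible by $p^{r+1}$ for all $r\geq0$.
\end{cor}

\begin{proof}
Let $\varphi$ be the endomorphism $x_i\mapsto f_i$ of $\Z[x]$. By \eqref{eq:jac}, the coefficient in question is $\gcd(\alpha)\ob_\alpha(\varphi)$, and $\ob_\alpha(\varphi)$ vanishes modulo $p$ by Theorem \ref{teo:reduced}.
\end{proof}

\end{document}
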